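\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\newcommand{\MM}{\mathfrak M}
\newcommand{\CC}{\mathfrak C}
\newcommand{\DD}{\mathfrak D}
\newcommand{\EE}{\mathfrak E}
\newcommand{\NN}{\mathfrak N}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Mb}{\overline M}
\newcommand{\pp}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Jh}{\widehat J}

\title{The Product Formula for Gromov-Witten Classes\\ in Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Behrend's product formula from rational Chow groups to algebraic cobordism, the universal oriented theory. After multiplication by an explicit unit, the virtual classes satisfy the formula integrally in genus zero, and with $2$ inverted in every genus. No choice of virtual classes removes the denominator $2$.
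\end{abstract}

\tableofcontents

\subsection{Introduction}

Fix a field $k$ and smooth projective $k$-varieties $V$ and $W$. Behrend \cite{B2} proved that the Gromov-Witten classes of $V\times W$ are the cup products of those of $V$ and $W$, as predicted in \cite{KM}. His theorem lives in Chow groups with rational coefficients. We ask what becomes of it in an arbitrary oriented cohomology theory, and which denominators it needs.

A small example shows the difficulty. Projecting a stable map to the two factors and stabilizing gives a birational morphism of smooth projective sixfolds
\[h:\Mb_{0,3}(\pp^1\times\pp^1,(1,1))\longrightarrow\Mb_{0,3}(\pp^1,1)\times\Mb_{0,3}(\pp^1,1).\]
In Chow groups $h_*$ preserves the fundamental class, and this is the product formula. But $h$ is not an isomorphism, and neither side has odd cohomology. The two sides therefore have different Euler characteristics and are not cobordant. So in cobordism the formula is false, even rationally.

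In general $h$ maps $\Mb_{g,n}(V\times W)$ to the fibered product of $\Mb_{g,n}(V)$ and $\Mb_{g,n}(W)$ over $\Mb_{g,n}$. Behrend's theorem reads
\begin{equation}\label{pf}
h_*J(V\times W)=\Delta^!\bigl(J(V)\times J(W)\bigr),
\end{equation}
where $J$ is the virtual class and $\Delta$ is the diagonal of $\Mb_{g,n}$. We attach to each family of prestable curves $C$ a unit $u(C)$, which is a product of explicit power series over the nodes and markings. With $C^s$ the stabilization of the source curve, we put
\[\Jh=\frac{u(C)}{u(C^s)}\cap J.\]
Our main result (Theorem~\ref{main}) is that $\Jh$ satisfies (\ref{pf}) in algebraic cobordism with $2$ inverted, in every genus and over every field. In genus zero nothing has to be inverted. Since cobordism is universal, the same follows in every oriented theory. In Chow groups $u=1$, and we recover (\ref{pf}).

The restriction at $2$ is necessary. For $g\ge6$ and suitable projective spaces $V$ and $W$, no lifts of the virtual classes to integral cobordism satisfy (\ref{pf}), however they are constructed (Theorem~\ref{two}). We do not decide what happens at the prime $2$ for $1\le g\le5$.

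With $2$ inverted, the classes $\Jh$ also obey the splitting and unit axioms of \cite{KM} without correction terms. So wherever they can be integrated, they give a cohomological field theory which takes products of varieties to tensor products (Theorem~\ref{gw}).

Formula (\ref{pf}) has been extended to orbifolds \cite{AJT}, to logarithmic targets \cite{LQ,He,Ra}, to symplectic manifolds \cite{HS} and to $K$-theory \cite{CHL}. In the theories used there, a birational morphism of smooth proper varieties preserves the fundamental class. Invariants in rational cobordism were studied in \cite{CG}. With rational coefficients some normalization can be extracted from (\ref{pf}) by Riemann-Roch, but it uses the logarithm of the formal group law and so involves every prime. Invariants in theories with torsion are constructed in \cite{AMS} and \cite{BHL}, where the formal group law enters the splitting axiom and the quantum product. The idea of correcting a virtual class by a power series in boundary divisors occurs in \cite{AMS}, for the purpose of associativity.

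The passage from stable maps to stacks of curves is taken from \cite{B2}. The new work is an identity on those stacks (Proposition~\ref{univ}). Unstable components of a curve have automorphisms, and by an argument of Atiyah and Bott \cite{AB} this lets us test the identity on strata. Power operations take care of the symmetries which permute such components. What remains are two calculations with partial fractions.

\subsection{Cobordism of Stacks}\label{cob}

Stacks are algebraic and of finite type over $k$. On a stack which is only locally of finite type, constructions and identities are understood on each open substack of finite type.

Let $A$ be the motivic spectrum $\MGL$ or $\MGL[\frac12]$. Write $A^i(X)$ for cohomology and $A_i(X)$ for Borel-Moore homology in bidegree $(2i,i)$. We allow $i$ to be locally constant. For stacks these groups are defined by homotopy limits over smooth charts. We use the following formalism; see \cite{DJK} for schemes and \cite{Kh,KR,CD} for derived stacks.

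Homology has push-forwards for proper representable morphisms and Gysin pull-backs for quasi-smooth ones. In particular, each morphism of smooth stacks has a refined pull-back. These operations are compatible with composition, base change and cap products, and satisfy the excess intersection formula. There are localization sequences, homotopy invariance for affine bundles and the projective bundle formula. A quasi-smooth $X$ has a fundamental class $[X]$, which identifies $A^*(X)$ with $A_*(X)$ if $X$ is smooth. We write $e$ for the Euler class and $F$ for the formal group law.

A class in $A^0(X)$ is a unit if it is one at every field-valued point, where $A^0$ is $\mathbb Z$ or $\mathbb Z[\frac12]$. Hence for $A=\MGL[\frac12]$, pull-back to a finite \'etale cover of degree $2^j$ is injective, and an invariant class on a double cover descends uniquely.

Write $F(a,b)=a+b\,\mu(a,b)$. If $D_1$ and $D_2$ are smooth transverse divisors in a smooth stack, then in $A_*(D_1\cup D_2)$ we have
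\begin{equation}\label{div}
[D_1\cup D_2]=[D_1]+\mu\bigl(c_1\OO(D_1),c_1\OO(D_2)\bigr)\cap[D_2].
\end{equation}
It suffices to check this for the axes in $[\mathbb A^2/\Gm^2]$, whose homology injects into that of the ambient stack.

We also need power operations, which go back to tom Dieck and Quillen \cite{Q}. Bachmann and Hoyois \cite{BH} prove that periodic $\MGL$ is a normed spectrum (\S16), and that it remains so when $2$ is inverted (\S12). Their norm functors commute with base change, distribute over $f_\sharp$ and $f_!$, and respect purity (\S5). They pass to stacks because they preserve sifted colimits and Weil restriction preserves atlases. The Weil restriction of $X$ along $\mathrm BS_{m-1}\to\mathrm BS_m$ is $S^mX=[X^m/S_m]$. This gives non-additive maps
\[P_m:A^*(X)\to A^*(S^mX),\qquad P_m:A_*(X)\to A_*(S^mX),\]
of which we use the following properties.
\begin{itemize}
\item[(P1)] They commute with cup and cap products, pull-back in cohomology, proper representable push-forward, and refined pull-back along morphisms of smooth stacks. For smooth $X$ we have $P_m[X]=[S^mX]$.
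\item[(P2)] For $q:\tilde X\to X$ finite \'etale of degree $m$, pulling back $P_m$ along $X\to S^m\tilde X$ gives the norm $N_q:A^*(\tilde X)\to A^*(X)$. Norms are transitive and take disjoint unions of covers to products. Moreover
\[N_q(c_1L)=e(q_*L),\qquad N_q(1+a)=\sum_{j\ge0}\iota_{j*}N(a).\]
Here $\iota_j:X_j\to X$ parametrizes $j$-element subsets of the fibers of $q$, and $N$ is the norm of the tautological cover of $X_j$.
\end{itemize}

\begin{lem}\label{ab}
Suppose $\Gm$ acts functorially by automorphisms on the objects of a stack $X$. Let $E$ be a vector bundle on which it has pure weight $1$ or pure weight $-1$. Then $e(E)$ acts injectively on $A_*(X)$.
\end{lem}
\begin{proof}
The action is a smooth morphism $X\times\mathrm B\Gm\to X$ restricting to the identity on $X$, so pull-back along it is injective. It takes $E$ to $E\boxtimes L^{\pm1}$, with $L$ the universal line bundle. The complement of the zero section of this bundle is $\pp(E)$. By the projective bundle formula, restriction to the complement is surjective in every bidegree. Now apply the localization sequence.
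\end{proof}

\subsection{Virtual Fundamental Classes}

Let $2g-2+n>0$. Curves are prestable of genus $g$, with markings indexed by a set containing $1,\ldots,n$. We treat two cases together, each with a characteristic class $\xi$ of line bundles:
\begin{itemize}
\item[(a)] $g$ is arbitrary, $A=\MGL[\frac12]$ and $\xi(L)=\frac12\bigl(c_1(L)-c_1(L^\vee)\bigr)$;
\item[(b)] $g=0$, $A=\MGL$ and $\xi(L)=c_1(L)$.
\end{itemize}
There is a unique power series $G$ such that, universally,
\[c_1(T\otimes K^\vee)=(z-y)\,G(y,z),\qquad y=\xi(K),\quad z=\xi(T).\]
Its constant term is $1$. In case (a) we have $G(-z,-y)=G(y,z)$. Put $\kappa_0(y)=G(y,0)$. Put $\kappa_1(y)=G(y,y)^{-1/2}$ in case (a) and $\kappa_1=1$ in case (b). For $i=0,1$ define power series $f_i$ and $b_i$ by
\[f_i(y,z)=\frac{G(y,z)\,\kappa_i(y)}{G(z,z)\,\kappa_i(z)}=1+(z-y)\,G(y,z)\,b_i(y,z).\]

A node is \emph{directed} by ordering its branches. We then take for $K$ the cotangent line of the first branch and for $T$ the tangent line of the second, so that $T\otimes K^\vee$ is the smoothing line. A \emph{twig node} is one which cuts off an unmarked subcurve of genus zero; we direct it towards that subcurve. In case (b) we direct every node away from the side which contains at least two of the markings $1,2,3$.

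Let $C\to X$ be a family of curves and $\Sigma\to X$ its stack of nodes. Define $b\in A^{-1}(\Sigma)$ to be $b_0(y,z)$ on twig nodes and $b_1(y,z)$ on the others. In case (a) the latter needs no direction, because $b_1(-z,-y)=b_1(y,z)$. Let $\iota_j:\Sigma_j\to X$ parametrize sets of $j$ distinct nodes. In the universal case it is a finite unramified morphism of smooth stacks, of codimension $j$. By base change it always has a Gysin push-forward in cohomology. With $K_i$ the cotangent line at the $i$-th marking, set
\begin{equation}\label{defu}
u(C)=\prod_i\kappa_1(\xi(K_i))\cdot\sum_{j\ge0}\iota_{j*}N(b)\in A^0(X).
\end{equation}

The sum should be read as the product of $f_0$ or $f_1$ over the nodes. Indeed, if $\Sigma$ is a disjoint union of open substacks, then the sum is the product of the corresponding sums. A part $\Sigma'$ which is \'etale over $X$ contributes $N_{\Sigma'/X}(f)$, by the excess formula and (P2). In particular $u(C)=1$ over a field, so $u(C)$ is always a unit.

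Now let $\tau$ be a stable modular graph \cite{BM}, with a curve class of $V$ at each vertex. In case (b) all vertices are to have genus zero, and we number the flags at each. The stack $\Mb(V,\tau)$ has a derived enhancement which is quasi-smooth over the stack $\MM(\tau)$ of prestable curves \cite{STV}. Let $J(V)$ be its fundamental class, and put
\[\Jh(V)=\prod_v\frac{u(C_v)}{u(C_v^s)}\cap J(V),\]
where $C_v$ is the curve at the vertex $v$. Choose curve classes for $W$ too. Let $\Mb(V\times W,\tau)$ consist of all stable maps whose two projections have the chosen classes, and consider
\[h:\Mb(V\times W,\tau)\longrightarrow\Mb(V,\tau)\times_{\Mb(\tau)}\Mb(W,\tau).\]
In positive characteristic these may be Artin stacks. We put no bound on the curve classes.

\begin{them}\label{main}
In both cases, $h_*\Jh(V\times W)=\Delta^!\bigl(\Jh(V)\times\Jh(W)\bigr)$.
\end{them}

The proof occupies the rest of this section.

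\subsubsection*{Contractions}

A \emph{contraction} is a morphism of curves $c:C\to B$ with $Rc_*\OO_C=\OO_B$ in each geometric fiber. The markings of $B$ must be the images of the corresponding markings of $C$. We allow $C$ to have one extra marking, and call $c$ \emph{plain} if it has none. The \emph{center} is the locus in $B$ over which $c$ is not an isomorphism.

We write $\MM$ for the stack of curves, whatever the markings, and $\CC$ for the stack of plain contractions. Locally we can make $B$ stable by adding markings outside the center, and then $c$ is a stabilization morphism. Hence on any stack of contractions, the source defines an \'etale morphism to $\MM$ and the target defines a flat one \cite[Lemma~7, Proposition~3]{B1}.

A \emph{place} of $B$ is an unmarked smooth point, a marking, or a directed node (with its given direction in case (b)). Given a place and a line $L$, we may \emph{insert} $R=\pp(L\oplus\OO)$, whose tangent line at $0$ is $L$. We attach $0$ to the point, or to the first branch of the node. The marking or the second branch, if there is one, goes to $\infty$. We call $R$ a \emph{leaf} if the place is an unmarked smooth point, and a \emph{bridge} otherwise. With $x=\xi(L)$, and with $y$ coming from the cotangent line if the place is smooth, put
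\begin{equation}\label{rho}
\rho=\begin{cases}
f_0(y,x)&\text{at an unmarked smooth point,}\\[2pt]
G(y,x)/G(x,x)&\text{at a marking,}\\[2pt]
G(y,x)\,G(x,z)/\bigl(G(x,x)\,G(y,z)\bigr)&\text{at a node.}
\end{cases}
\end{equation}
A contraction over $X$ is \emph{elementary} if it arises by insertions at disjoint places, indexed by a finite \'etale cover $q$ of $X$. In that case
\begin{equation}\label{elem}
u(C)/u(B)=N_q(\rho).
\end{equation}
To see this, note that the nodes and markings outside the center contribute equally to $u(C)$ and $u(B)$. The remaining ones are \'etale over $X$. They give $f_0(y,x)$, $f_1(y,x)\kappa_1(x)/\kappa_1(y)$ and $f_i(y,x)f_i(x,z)/f_i(y,z)$, respectively.

\begin{lem}\label{test}
There are smooth stacks $Z_d\to\CC$, $d\ge0$, with the following properties. Over $Z_0$ the contraction is an isomorphism. Over $Z_d$, $d>0$, it factors as $C\to C_1\to B$, with $C\to C_1$ elementary and nontrivial in each fiber. If $Y\to\MM$ is any morphism and $U\to\CC\times_\MM Y$ is representable and \'etale, then a class in $A_*(U)$ is zero as soon as its refined pull-backs along all $Z_d\to\CC$ are zero.
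\end{lem}

Here and below, fibered products over $\MM$ are taken using the target.

\begin{proof}
Call a contracted component \emph{unstable} if it has one special point (a leaf) or two (a bridge). Let $d$ be the number of bridges plus twice the number of leaves. A contracted tree meets the other components and the markings in at most two points, so it has an unstable component. Thus $d=0$ only for isomorphisms.

If smoothing merges $r$ contracted components with $v_i$ special points into one with $v$, then $3-v=\sum(3-v_i)-(r-1)$. So $d$ drops when a node on an unstable component is smoothed, and is unchanged otherwise. Hence the locus $\CC_d$ is a smooth closed substack of the open substack $\CC_{\le d}$. Its normal bundle $\mathcal N$ is the sum of the smoothing lines of those nodes.

Define $Z_d\to\CC_d$ by choosing a smooth point on each leaf and a direction along each maximal chain of unstable components. A chain ending in a leaf or a marking must be directed towards that end. In case (b) we use the given directions. Then $Z_d$ is an affine bundle over a finite \'etale cover whose degree is a power of $2$, and is $1$ in case (b). So pull-back to $Z_d$ is injective, after any base change. Contracting the last component of every chain gives $C\to C_1$.

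Over $Z_d$ we have $\mathcal N=\mathcal N_\infty\oplus\bigoplus_j\mathcal N_j$. Here $\mathcal N_j$ belongs to the nodes by which one enters the $j$-th components of the chains, and $\mathcal N_\infty$ to the nodes by which one leaves the last components. Scaling all $j$-th components acts on $\mathcal N_j$ with weight $1$. Scaling all last components acts on $\mathcal N_\infty$ with weight $-1$. These automorphisms fix $B$, and they lift to $U$ because $\Gm$ is connected. By Lemma~\ref{ab}, $e(\mathcal N)$ acts injectively on the homology of the part of $U$ over $\CC_d$.

Suppose our class vanishes over $\CC_{<d}$. Over $\CC_{\le d}$ it is then the push-forward of a class $\gamma$ over $\CC_d$, and its refined pull-back to $\CC_d$ is $e(\mathcal N)\cap\gamma$. So $\gamma=0$, and we conclude by induction.
\end{proof}

\begin{lem}\label{local}
Let $C_i\to B$ be plain contractions with disjoint centers, indexed by a finite \'etale cover $q$ of the base. Let $C\to B$ be their fibered product. Then $u(C)/u(B)=N_q\bigl(u(C_i)/u(B)\bigr)$.
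\end{lem}
\begin{proof}
For $\deg q=m$, the stack of such data is representable and \'etale over $\CC\times\mathrm BS_m$. We use Lemma~\ref{test} and induction on a bound for the number of contracted components. Over $Z_0$ both sides are $1$. Over $Z_d$, $d>0$, the factorization of $C\to B$ induces one of every $C_i\to B$, and both sides split into two factors. The elementary factors agree by (\ref{elem}) and transitivity of norms. The others agree by induction.
\end{proof}

\subsubsection*{Joins}

Let $C'\to B\leftarrow C''$ be contractions, at least one of them plain. A \emph{join} is a curve $C$, carrying the markings of both, with contractions to $C'$ and $C''$ over $B$ such that $C\to C'\times C''$ is a stable map. Let $\PP$ be the stack of diagrams $C'\to B\leftarrow C''$, and $l:\DD\to\PP$ the stack of joins.

Through $C$, the stack $\DD$ is \'etale over $\MM$, and hence over the stack of towers $C\to C'\to B$. So $\DD$ is smooth, $\PP$ is a local complete intersection, and both are flat over the stack of contractions $C'\to B$.

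The morphism $l$ is representable and separated, because joins are stable maps without automorphisms. It is also proper. To see this, locally add markings which make $B$, $C'$ and $C''$ stable. Every join is obtained by contracting a stable curve which carries all these markings, so $\DD$ is locally the image of a stack proper over $\PP$. Put
\[\Theta=\frac{u(C)\,u(B)}{u(C')\,u(C'')}\in A^0(\DD),\qquad
\delta=l_*(\Theta\cap[\DD])-[\PP]\in A_*(\PP).\]

\begin{prop}\label{univ}
We have $\delta=0$ if both contractions are plain. The same holds if one is plain and the other is a stable map with one extra marking.
\end{prop}

We need some reductions. Let $C'\to B$ be a contraction over a smooth stack $X$, and let $\delta(C'/B)\in A_*(\PP_X)$ be the refined pull-back of $\delta$. By flatness it equals $l_*(\Theta\cap[\DD_X])-[\PP_X]$. Given an open substack $U$ of contractions $C''\to B$, we say that $C'\to B$ is \emph{good for $U$} if this class vanishes on $X\times_\MM U$.

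Consider a tower $C_2'\to C_1'\to B$. A join of $C_2'$ and $C''$ over $B$ amounts to a join $C_1$ of $C_1'$ and $C''$ over $B$, together with a join of $C'_2$ and $C_1$ over $C_1'$. (One finds $C_1$ by stabilizing the map to $C_1'\times C''$.) The classes $\Theta$ multiply. So, with a subscript $1$ referring to $C_1'\to B$,
\begin{equation}\label{tower}
\delta(C_2'/B)=\delta(C_1'/B)+l_{1*}\bigl(\Theta_1\cap\delta(C_2'/C_1')\bigr).
\end{equation}
The last class is pulled back to $\DD_{1,X}$ along the \'etale morphism given by $C_1\to C_1'$.

Call $U$ \emph{closed under joins} if $C\to C'$ lies in $U$ whenever $C''\to B$ does and $C'\to B$ is plain. We use three examples. The first is $\CC$. The second is $U_0=\CC_{\le1}$, where at most a single bridge is contracted. The third is the stack $U_1$ of contractions which forget one marking and are stable maps. This is the universal curve over $\MM$; we write $B_+\to B$ for its objects. All three are closed under joins, because an unstable component of $C\to C'$ maps onto a contracted component of $C''\to B$ with at most as many special points.

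Let $\EE_m$ be the smooth stack of elementary contractions with $m$ places, and $\EE=\EE_1$.

\begin{lem}\label{reduce}
Let $U$ be closed under joins. If the universal contraction over $\EE$ is good for $U$, then so is every plain contraction.
\end{lem}
\begin{proof}
We restrict $C''\to B$ to $U$ throughout. Let $C'\to B$ be universal over $\EE_m$, and let $C_i'\to B$ be the single insertions. A join $C$ of $C'$ and $C''$ is the same as a collection of joins $C_i$ of $C_i'$ and $C''$. Indeed, the center of $C_i\to C''$ lies over the $i$-th place, and $C$ is the fibered product of the $C_i$ over $C''$. Thus $\DD_{\EE_m}\to\PP_{\EE_m}$ is obtained from $S^m\DD_\EE\to S^m\PP_\EE$ by base change along
\[U\times\mathrm BS_m\longrightarrow S^mU,\]
followed by restriction to the open locus where the places are distinct.

Both base changes have the expected dimension, because $\dim\EE_m-\dim\MM$ is additive over the places. So refined pull-back takes $P_m[\DD_\EE]$ and $P_m[\PP_\EE]$ to their fundamental classes. Here (P1) applies, as $[\DD_\EE]$ and $[\PP_\EE]$ are themselves refined pull-backs of classes of smooth stacks. By Lemma~\ref{local}, applied to $C\to C''$ and to $C'\to B$, the pull-back of $P_m\Theta$ is $\Theta$. Therefore $\delta(C'/B)$ is the pull-back of
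\[P_m\bigl(l_*(\Theta\cap[\DD_\EE])\bigr)-P_m[\PP_\EE]=0.\]

So elementary contractions are good. For the universal plain contraction we induct on a bound for the number of contracted components. By Lemma~\ref{test} we may work over $Z_d$. Over $Z_0$, $l$ is an isomorphism and $\Theta=1$. Over the other $Z_d$ we apply (\ref{tower}).
\end{proof}

\begin{lem}\label{bridge}
The universal contraction over $\EE$ is good for $U_0$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{test} to $C''\to B$. Where the two centers are disjoint, $l$ is an isomorphism and $\Theta=1$ by Lemma~\ref{local}. It remains to pull $\delta$ back to the smooth stack $S$ where $C'$ and $C''$ arise by inserting bridges $R'$ and $R''$ at the same place. In case (a) we may assume that the directions agree, by dualizing a line. Let $L'$, $L''$ be the two lines and $x'$, $x''$ their classes.

Suppose the place is a node. By the excess formula, $[\PP]$ pulls back to the Euler class $(z-y)G(y,z)$ of its smoothing line.

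A join either identifies $R'$ with $R''$ or puts them in a chain, in one of two orders. Near the chain in which $R'$ comes first, let $a_1,a_2,a_3$ be the smoothing parameters of the nodes of $C$. Those of $C'$ are $a_1,a_2a_3$, and those of $C''$ are $a_1a_2,a_3$. So the preimage of $S$ is cut out by $a_1=a_3=0$. It is the $\pp^1$-bundle $\pp(L'\oplus L'')$, and the two chains give two disjoint sections.

The section in which $R'$ comes first has normal bundle $L''\otimes L'^\vee$. Along it, the excess bundle has Euler class $(z-x')G(x',z)\,(x''-y)G(y,x'')$, and (\ref{elem}) gives
\[\Theta=\frac{u(C)/u(C')}{u(C'')/u(B)}=\frac{G(x',x'')\,G(y,z)}{G(x',z)\,G(y,x'')}.\]
By Lemma~\ref{ab}, $x''-x'$ is not a zero divisor on $S$. So we may compute the push-forward from the $\pp^1$-bundle as a sum over the two sections. It is
\[G(y,z)\left(\frac{(z-x')(x''-y)}{x''-x'}+\frac{(z-x'')(x'-y)}{x'-x''}\right)=(z-y)\,G(y,z),\]
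as required.

If the place is a marking, then $[\PP]$ pulls back to $1$. Along the first section the excess class is $(x''-y)G(y,x'')$, and $\Theta=G(x',x'')/G(y,x'')$. The sum is
\[\frac{x''-y}{x''-x'}+\frac{x'-y}{x'-x''}=1.\qedhere\]
\end{proof}

\begin{lem}\label{point}
The universal contraction over $\EE$ is good for $U_1$.
\end{lem}
\begin{proof}
Suppose first that $C'\to B$ contracts a bridge. Deleting the extra marking of $B_+$, without stabilizing, defines a smooth morphism $U_1\to U_0$. If $C$ is a join of $C'$ and $B_+$, then $C\to B_+$ contracts at most one bridge, and that bridge does not carry the extra marking. So joins are compatible with base change along $U_1\to U_0$. Deleting the marking does not change $u(C)/u(B_+)$, by Lemma~\ref{test} and (\ref{elem}). Thus our class $\delta$ is a pull-back of the one in Lemma~\ref{bridge}.

Now let $C'=B\cup R$, where $R=\pp(L\oplus\OO)$ is a leaf at a section $p$ with cotangent line $K$. Then $l$ is the morphism of total spaces $C'\to B$, and the join is $C'_+$. We claim that
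\begin{equation}\label{eps}
\delta(C'/B)=p_*\,\varepsilon(y,x)
\end{equation}
for a power series $\varepsilon$ which does not depend on $B$.

By (\ref{div}), applied to the universal curve over $\CC$, we have
\[[C']=[B]+\mu\cap[R],\qquad\mu=\mu\bigl(c_1\OO_R(0),\,c_1(L\otimes K^\vee(-0))\bigr).\]
The nodes of $C'_+$ are those of $B_+$ and two more: a twig node, present when the extra marking is on $B$, and another node, present when it is on $R$. Let $\omega$ be the cotangent line at the extra marking of $B_+$. Then (\ref{defu}) gives
\begin{align*}
\Theta|_B&=\frac{f_0(\xi(K(p)),x)}{f_0(y,x)}\cdot\frac{\kappa_1(\xi(\omega(p)))}{\kappa_1(\xi(\omega))}\cdot\bigl(1+p_*b_1(y,0)\bigr),\\
\Theta|_R&=\frac{f_1(y,\xi(L(-0)))}{f_0(y,x)}\cdot\frac{\kappa_1(\xi(\omega_R(0)))}{\kappa_1(y)}\cdot\bigl(1+0_*b_0(0,x)\bigr).
\end{align*}
Since $\omega|_p=K$ and $\OO(p)|_p=K^\vee$, the class $\Theta|_B-1$ is $p_*$ of a universal series in $y,x$. The class $\Theta|_R\cdot\mu$ is pulled back from the universal $\pp(L\oplus\OO)$ over $\mathrm B\Gm^2$. This proves (\ref{eps}).

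To find $\varepsilon$, work over $\mathrm B\Gm^2$. Choose for $B$ a curve which has $\pp(K\oplus\OO)$ as a leaf, with $p=\infty$. Pulling back (\ref{eps}) along $p$ gives $c_1(K^\vee)\varepsilon$. Here $x$ and $y$ are not zero divisors, so we may push forward from $R$ by summing over $0$ and $\infty$. We have
\[c_1(L)+c_1(K^\vee)\,\mu|_0=(x-y)G(y,x),\qquad\mu|_\infty=1,\]
\[\Theta|_0=\frac{G(0,x)}{G(y,x)},\qquad\Theta|_\infty=\frac{G(x,0)}{G(y,0)}.\]
Also $c_1(L)=xG(0,x)$, $c_1(L^\vee)=-xG(x,0)$ and $c_1(K^\vee)=-yG(y,0)$. Therefore
\[1+c_1(K^\vee)\,\varepsilon
=\Theta|_0\,\frac{(x-y)G(y,x)}{c_1(L)}+\Theta|_\infty\,\frac{c_1(K^\vee)}{c_1(L^\vee)}
=\frac{x-y}{x}+\frac yx=1,\]
and $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{univ}]
By Lemmas~\ref{reduce}, \ref{bridge} and~\ref{point}, every plain contraction is good for $U_0$ and for $U_1$. This proves the second assertion. Since $\delta$ is symmetric in $C'$ and $C''$, it also shows that every family in $U_0$ or $U_1$ is good for $\CC$, for any set of markings.

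Let $C'\to B$ contract a single leaf at $p$. Mark $p$ on $B$ and $\infty$ on the leaf. We get two towers
\[C'_+\to C'\to B,\qquad C'_+\to B_+\to B.\]
The contractions $C'_+\to C'$ and $B_+\to B$ lie in $U_1$, and $C'_+\to B_+$ lies in $U_0$. So (\ref{tower}) gives
\[\delta(C'/B)=\delta(C'_+/B)=\delta(B_+/B)=0.\]
Thus the universal contraction over $\EE$ is good for $\CC$. Now apply Lemma~\ref{reduce} with $U=\CC$.
\end{proof}

We can now prove Theorem~\ref{main}. Restrict to plain contractions with stable target, and take the product over the vertices of $\tau$. Then $\PP$ becomes $\MM(\tau)\times_{\Mb(\tau)}\MM(\tau)$. Writing $\hat u=\prod_vu(C_v)/u(C_v^s)$, Proposition~\ref{univ} and the projection formula give
\[l_*(\hat u\cap[\DD])=(\hat u\times\hat u)\cap\Delta^![\MM(\tau)\times\MM(\tau)].\]
Let $a:\Mb(V,\tau)\times\Mb(W,\tau)\to\MM(\tau)\times\MM(\tau)$ be the quasi-smooth morphism of derived stacks which forgets the maps. Composition of maps defines a morphism from the base change of $a$ to $\DD$ into the derived stack $\Mb(V\times W,\tau)$. As in \cite[Propositions 5 and 6]{B2}, this is an equivalence. On classical truncations, its inverse stabilizes the two projections. On tangent complexes over $\MM(\tau)$ it is an isomorphism, because $\DD$ is \'etale over $\MM(\tau)$ and $Rc_*c^*$ is the identity for a contraction $c$. So $h$ is a base change of $l$, and
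\begin{align*}
h_*\Jh(V\times W)&=h_*a^!(\hat u\cap[\DD])\\
&=a^!l_*(\hat u\cap[\DD])\\
&=\Delta^!a^!\bigl((\hat u\times\hat u)\cap[\MM(\tau)\times\MM(\tau)]\bigr)\\
&=\Delta^!\bigl(\Jh(V)\times\Jh(W)\bigr).
\end{align*}
Theorem~\ref{main} is proved. In terms of the unnormalized classes it says that $h_*(\Theta\cap J(V\times W))=\Delta^!(J(V)\times J(W))$.

\subsection{The Prime Two}

The fibers of $l$ in Lemma~\ref{bridge} are conics, which need not have rational points if the node cannot be directed. This obstructs any integral formula of the shape (\ref{pf}).

\begin{them}\label{two}
Let $k$ have characteristic zero, $g\ge6$ and $n\ge0$. There are projective spaces $V$, $W$ and curve classes with the following property. Let $J'$ and $J''$ be any classes of the virtual dimensions in the $\MGL$-homology of $\Mb_{g,n}(V)$ and $\Mb_{g,n}(W)$ which lift the virtual classes in Chow groups. Then $\Delta^!(J'\times J'')$ is not in the image of $h_*$.
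\end{them}
\begin{proof}
We may extend the ground field, and so assume that there is a smooth conic $R''$ without rational points. Let $k'/k$ be a quadratic extension which splits it. Put $R'=\pp^1$, and fix a point with residue field $k'$ on each of $R'$ and $R''$.

Let $Y=\Mb_{0,7}$, and let $T$ be the tangent line at the first marking. Extend the scalars of the universal curve to $k'$, regard the result as a curve over $Y$, and glue each marking to its conjugate. This gives a stable curve $B\to Y$ of genus $6$. If $(g,n)\ne(6,0)$, put a copy of $R'$ into the seventh node. At rational points of that copy, place the $n$ markings and, if $g>6$, attach a fixed stable one-pointed curve of genus $g-6$. The smoothing line of the first node $p$ is the norm of $T_{k'}$, which is $T^{\otimes2}$.

Let $C'$ and $C''$ arise from $B$ by putting $R'$, respectively $R''$, into the node $p$. Sufficiently ample line bundles turn them into families of embedded curves in projective spaces $V$ and $W$, with $H^1(\OO(1))=0$ on the fibers. These families lie in open substacks $M'\subset\Mb_{g,n}(V)$ and $M''\subset\Mb_{g,n}(W)$ which are smooth over $\MM$. There $J'$ and $J''$ are unit multiples of the fundamental classes.

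Suppose $\Delta^!(J'\times J'')=h_*\alpha$. Let $Z\subset M''$ be the smooth substack where stabilization of the source curve contracts exactly one bridge and nothing else. Take the refined pull-back of our equation along $Y\times Z\to M'\times M''$. In $Y\times_{\Mb_{g,n}}Z$, the locus where the bridge lies over $p$ is open and closed, and is smooth over $Y$. Pull back further along the section given by $C''$. By the excess formula, the left side becomes a unit times $c_1(T^{\otimes2})$.

The right side becomes a push-forward from the scheme of joins of $C'$ and $C''$. By the description in Lemma~\ref{bridge}, this scheme is $Y\times Q$ for a conic $Q$. A rational point of $Q$ would give either an isomorphism $R'\cong R''$, or a chain which singles out one branch of $p$. So $Q$ has no rational point. The image of $A_*(Y\times Q)\to A_*(Y)$ is an ideal, so it contains $c_1(T^{\otimes2})$. Hence $\int_Yc_1(T^{\otimes2})$ lies in the image of $A_*(Q)$ in the Lazard ring.

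In characteristic zero, $A_*$ agrees on schemes with the theory of Levine and Morel \cite{Le}. By their generalized degree formula \cite{LM}, $A_*(Q)$ is generated over the Lazard ring by $[Q]$ and closed points. Closed points of $Q$ have even degree, so the image lies in $I=(2,[\pp^1])$.

On the other hand, $F(t,t)\equiv vt^4$ modulo $(I,t^5)$. Here $v\notin I$, because there is a formal group law of height two over $\mathbb F_2$. Since $\dim Y=4$,
\[\int_Yc_1(T^{\otimes2})\equiv v\int_{\Mb_{0,7}}\psi_1^4=v\pmod I.\]
This is a contradiction.
\end{proof}

The proof works equally well with all odd primes inverted.

\subsection{Gromov-Witten Transformations}

We first check that in case (a) the normalized classes behave like those in Chow groups when we forget a marking or restrict to the boundary.

\begin{prop}\label{axioms}
Assume we are in case (a).

(1) Let $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ forget the last marking. The push-forward of $\Jh(V)$ from $\Mb_{g,n+1}(V)$ to $\Mb_{g,n}(V)\times_{\Mb_{g,n}}\Mb_{g,n+1}$ is $\pi^!\Jh(V)$.

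(2) Let $\partial:\Mb(\sigma)\to\Mb_{g,n}$ be the gluing morphism of a stable graph with one edge. Then $\partial^!\Jh(V)$ is the sum, over all distributions of the curve class among the vertices, of the push-forwards of $\Jh(V)$ from $\Mb(V,\sigma)$.
\end{prop}
\begin{proof}
The derived stack $\Mb_{g,n+1}(V)$ is the universal curve over $\Mb_{g,n}(V)$. Joins of $C'$ with a variable $B_+$ are the points of $C'$. So (1) is the pull-back of the second assertion of Proposition~\ref{univ}, for stable $B$.

For (2), let $\NN\to\MM$ parametrize directed nodes such that every connected component of the curve cut at the node has a stabilization. For a family $B$ over a smooth stack $X$, give $\NN_B=X\times_\MM\NN$ the class $[\NN_B]$ obtained by refined pull-back. A plain contraction $C\to B$ induces a finite morphism $\nu:\NN_C\to\NN_B$. Write $u$ of a disconnected curve for the product over its components. We claim that
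\begin{equation}\label{cut}
\nu_*\left(\frac{u(C^{\rm cut})\,u(B)}{u(C)\,u(B^{\rm cut})}\cap[\NN_C]\right)=[\NN_B].
\end{equation}
This identity is preserved by pull-back and by composition of contractions. By Lemma~\ref{test} and induction we may therefore assume that $C\to B$ is elementary.

Away from the center, $\nu$ is an isomorphism and the fraction is $1$, by (\ref{elem}). The nodes in the center form an open and closed part of $\NN_B$ which is \'etale over $X$, and there $[\NN_B]=(z-y)G(y,z)$. Its preimage consists of two copies, with classes $(x-y)G(y,x)$ and $(z-x)G(x,z)$. By (\ref{elem}) and the symmetry of $G$, the fraction equals $G(y,z)/G(y,x)$ on the first and $G(y,z)/G(x,z)$ on the second. So (\ref{cut}) reduces to $(x-y)+(z-x)=z-y$.

Now take $X=\MM$ and $B=C^s$. Multiply (\ref{cut}) by $u(C)/u(B)$ and pull back to the derived stack $\Mb_{g,n}(V)$. The base change of $\NN$ is the disjoint union of the derived stacks $\Mb(V,\sigma)$, and we get (2).
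\end{proof}

To pass from virtual classes to invariants one has to push forward along morphisms which are not representable. Assume that $k$ has characteristic zero. Let $H$ be an oriented theory which receives a transformation from $A$ respecting the pull-backs, push-forwards and products of Section~\ref{cob}. Assume that push-forward in $H$ extends to proper morphisms of Deligne-Mumford stacks, compatibly with these operations. Rational cobordism is an example. For theories with torsion which admit such push-forwards, see \cite{AMS,BHL}. Pushing forward $\Jh(V)$ defines correspondences
\[I^V_{g,n}(\beta)\in H^*(V^n\times\Mb_{g,n}).\]

\begin{them}\label{gw}
In both cases we have, in $H^*(V^n\times W^n\times\Mb_{g,n})$,
\[\sum_{\beta\mapsto(\beta',\beta'')}I^{V\times W}_{g,n}(\beta)=I^V_{g,n}(\beta')\cup I^W_{g,n}(\beta'').\]
In case (a) the $I^V$ form a cohomological field theory with unit. That is, they are symmetric in the markings, integrating over the last factor $V$ gives $\pi^*I^V$, and $\partial^*I^V$ is obtained from the classes at the vertices by contracting with the diagonal of $V$.
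\end{them}
\begin{proof}
Symmetry is clear from (\ref{defu}). For the rest, push forward the identities of Theorem~\ref{main} and Proposition~\ref{axioms}. For the last assertion, use also that the derived stack $\Mb(V,\sigma)$ is the pull-back, along the diagonal of $V$, of the product of the stacks at the vertices.
\end{proof}

\end{document}
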